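# Secluded separators from two-colored cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Bevern, Fluschnik, Mertzios, Molter, Sorge, and Suchý showed that an $s$-$t$ separator with at most $k$ vertices and at most $\ell$ neighbors can be found in $f(k+\ell)\cdot m\log n$ time. Their proof combines universal sets, treewidth reduction, and Courcelle's theorem. We give a short proof that assumes only the Ford–Fulkerson algorithm and yields running time $2^{O((k+\ell)^2)}\cdot(n+m)$. We also give a short proof of their kernel for Secluded Feedback Vertex Set, with $O(k^2)$ vertices instead of $O(k^5)$.

## 1. Introduction

A solution to a graph problem is *secluded* if few vertices are adjacent to it. Chechik et al. [3] introduced this requirement for paths and Steiner trees. Van Bevern et al. [1] extended it to several classical problems and distinguished two versions: one bounds the closed neighborhood of the solution, and the other bounds the solution and its open neighborhood separately. For separators, the second version reads as follows.

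**Problem** (Small Secluded $s$-$t$-Separator).
*Input:* A graph $G=(V,E)$, distinct vertices $s,t\in V$, and integers $k,\ell\ge 0$.
*Question:* Does $G$ have an $s$-$t$ separator $S$ with $|S|\le k$ and $|N(S)|\le \ell$?

The problem is W[1]-hard for either parameter alone, but fixed-parameter tractable for $k+\ell$ [1, Theorems 3.4 and 3.5]. Two features make the algorithm nontrivial. A solution need not be an inclusion-minimal separator, and its vertices may share neighbors, so their costs do not add up.

*Our contributions.* Our main result is a simpler proof of this tractability theorem. Both difficulties disappear when the graph is replaced by a network with four nodes per vertex. In a cut of this network, each vertex of $S$ pays for one red arc and each vertex of $N(S)$ for one blue arc. A small search tree then finds a cut that respects both budgets.

The other long proof in [1] is that of the kernel for Secluded Feedback Vertex Set. We replace it by one rule on the 2-core and a counting argument. Table 1 compares the bounds. No lemma of [1] is used.

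| Problem | In [1] | Here |
|---|---|---|
| Small Secluded $s$-$t$-Separator | $f(k+\ell)\cdot m\log n$ time | $2^{O((k+\ell)^2)}(n+m)$ time (Thm. 3.1) |
| Secluded $s$-$t$-Separator | polynomial time | $O(k(n+m))$ time (Cor. 3.5) |
| Secluded Feedback Vertex Set | $O(k^5)$-vertex kernel | $O(k^2)$-vertex kernel (Thm. 4.1) |

*Table 1: Previous and new bounds.*

*Related work.* The only earlier proof of the separator theorem known to us is the one in [1]. It colors the vertices using universal sets, contracts the components of one color, and applies the treewidth reduction of Marx et al. [8]. It then restores the lost neighborhoods and paths in a five-step construction and invokes Courcelle's theorem [4].

Our proof joins two known ideas. Representing an ordered label by a column of nodes in a cut network is standard in image analysis; see Ishikawa [6]. The search tree is the algorithm of Kratsch et al. [7] for Multi-budgeted Cut, specialized to two colors, and we prove it in full. The new step is the observation that a small secluded separator is exactly a cut with two budgets (Lemma 3.3).

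Our kernel takes the 2-core as its starting point from [1]. Van Bevern, Fluschnik, and Tsidulko [2] use vertex weights, path shortening, and a similar count in forests for Short Secluded Path. We apply the count to the forest left by an unknown solution, whose leaves must be neighbors of that solution.

*Organization.* Section 2 fixes notation. Section 3 treats separators and Section 4, which is independent of it, treats feedback vertex sets. Section 5 concludes.

## 2. Preliminaries

*Graph theory.* Graphs are simple and undirected, and the input graph has $n$ vertices and $m$ edges. For a vertex set $S$, the set $N[S]$ consists of $S$ and all vertices adjacent to it, and $N(S)=N[S]\setminus S$. A subscript names the graph where necessary. An *$s$-$t$ separator* is a set $S\subseteq V\setminus\{s,t\}$ that meets every $s$-$t$ path. A *feedback vertex set* meets every cycle. The *2-core* of a graph is its largest induced subgraph in which every vertex has degree at least two. It is obtained by repeatedly deleting vertices of degree at most one, and it contains every cycle.

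*Networks.* A *network* $D$ is a directed graph with a source and a different sink in which each arc is red, blue, or black. Red and blue arcs are called *colored*. We write $|D|$ for the number of nodes and arcs, and $\delta(R)$ for the set of arcs leaving a node set $R$. A *cut* is a node set $R$ that contains the source but not the sink and has no black arc in $\delta(R)$. Its *size* is $|\delta(R)|$. We use the following standard form of the max-flow min-cut theorem.

**Proposition 2.1** (Ford and Fulkerson [5]). *Given a network $D$ and an integer $r\ge0$, in $O((r+1)|D|)$ time one can either determine that $D$ has no cut of size at most $r$, or find a cut of minimum size $\lambda\le r$ together with $\lambda$ source-sink paths no two of which share a colored arc.*

To obtain this form, give capacity $1$ to colored arcs and $r+1$ to black arcs, perform at most $r+1$ augmentations, and decompose the flow into paths.

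*Problem kernelization.* A *kernel* is an equivalent instance, computable in polynomial time, whose size is bounded by a function of the parameter.

## 3. $s$-$t$-Separator

In this section we prove the main result.

**Theorem 3.1.** *Small Secluded $s$-$t$-Separator can be solved in $O\big(3^{r(r+1)/2}(r+1)(n+m)\big)$ time, where $r=k+\ell$.*

Isolated vertices other than $s$ and $t$ can be ignored, after which $n\le 2m+2$. Thus Theorem 3.1 implies the bound $f(k+\ell)\cdot m\log n$ of [1, Theorem 3.5].

### 3.1. From separators to cuts

A separator $S$ arranges the vertices in five consecutive classes: the interior of the side of $s$, the neighbors of $S$ on that side, $S$ itself, the other neighbors of $S$, and the rest. No edge skips a class. We record the four boundaries between these classes in four copies of $V$.

**Construction 3.2.** The network $D_G$ has nodes $v_0,v_1,v_2,v_3$ for each $v\in V$. Its source is $s_1$ and its sink is $t_2$. Its arcs are

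- a black arc $u_i\to v_{i+1}$ for all $u\in V$, $v\in N[u]$, and $i\in\{0,1,2\}$,
- a red arc $v_2\to v_1$ for each $v\in V$, and
- blue arcs $v_1\to v_0$ and $v_3\to v_2$ for each $v\in V$.

The network has size $O(n+m)$ and can be built in linear time. For a node set $R$, let $R_i=\{v\in V\mid v_i\in R\}$. By construction, $R$ is a cut if and only if

$$s\in R_1,\qquad t\notin R_2,\qquad N[R_i]\subseteq R_{i+1}\ \text{ for } i=0,1,2. \tag{1}$$

In that case $R_0\subseteq R_1\subseteq R_2\subseteq R_3$, and $\delta(R)$ consists of

$$|R_2\setminus R_1|\ \text{ red arcs}\quad\text{and}\quad |R_1\setminus R_0|+|R_3\setminus R_2|\ \text{ blue arcs}. \tag{2}$$

Call a cut *feasible* if at most $k$ red and at most $\ell$ blue arcs leave it.

**Lemma 3.3.** *The graph $G$ has an $s$-$t$ separator $S$ with $|S|\le k$ and $|N(S)|\le\ell$ if and only if $D_G$ has a feasible cut.*

*Proof.* ($\Rightarrow$) Let $A$ be the vertex set of the component of $G-S$ containing $s$. Define $R$ by

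$$R_0=A\setminus N(S),\qquad R_1=A,\qquad R_2=A\cup S,\qquad R_3=A\cup N[S].$$

Since $t\notin A\cup S$ and $N(A)\subseteq S$, condition (1) holds. By (2), the number of red arcs leaving $R$ is $|S|$, and the number of blue ones is $|N(S)\cap A|+|N(S)\setminus A|=|N(S)|$.

($\Leftarrow$) Let $R$ be a feasible cut and put $S=R_2\setminus R_1$. Then $|S|\le k$ and $s,t\notin S$. We have $s\in R_1$, $t\notin R_1$, and $N(R_1)\subseteq S$, so $S$ is an $s$-$t$ separator.

Let $u\in N(S)$, say adjacent to $v\in S$. Then $u\in R_3$ because $v\in R_2$, and $u\notin R_0$ because $v\notin R_1$. As also $u\notin R_2\setminus R_1$, we obtain $N(S)\subseteq(R_1\setminus R_0)\cup(R_3\setminus R_2)$. Hence $|N(S)|\le\ell$ by (2). ∎

### 3.2. Finding a feasible cut

Following Kratsch et al. [7], we guess which colors a feasible cut uses on each path of a maximum flow and forbid the other color there. Then either the minimum cut becomes feasible or the flow grows.

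**Lemma 3.4.** *In $O\big(3^{r(r+1)/2}(r+1)|D|\big)$ time, where $r=k+\ell$, one can find a feasible cut of a network $D$ or determine that there is none.*

*Proof.* We run $\mathrm{Search}(D,0)$, where $\mathrm{Search}(D,\mu)$ does the following.

1. Apply Proposition 2.1. If there is no cut of size at most $r$, fail. Otherwise, obtain a minimum cut $R$ of size $\lambda$ and paths $P_1,\dots,P_\lambda$.
2. If $R$ is feasible, output it and stop.
3. If $\lambda\le\mu$, fail.
4. For each of the $3^\lambda$ choices of nonempty sets $C_1,\dots,C_\lambda\subseteq\{\text{red},\text{blue}\}$, call $\mathrm{Search}(D',\lambda)$. Here $D'$ arises from $D$ by turning black, for each $i$, the colored arcs of $P_i$ whose color is not in $C_i$.

*Running time.* Along any branch of the search tree, the calls that reach Step 4 have strictly increasing values $\lambda\in\{1,\dots,r\}$. Such a call has $3^\lambda$ children. So the tree has at most $3^{1+2+\dots+r}$ leaves, and fewer inner nodes than leaves. Each call, including the construction of its network, takes $O((r+1)|D|)$ time.

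*Correctness.* A feasible cut of $D'$ is a feasible cut of $D$, so any output is correct.

Conversely, let $R^*$ be a feasible cut of the input. Say that a call is *good* if $R^*$ is a cut of its network and it fails in neither Step 1 nor Step 3. The initial call is good, since $|\delta(R^*)|\le r$ and a cut of size zero is feasible. As the tree is finite, it suffices to show that a good call reaching Step 4 has a good child.

Each path $P_i$ contains an arc of $\delta(R^*)$. Consider the child in which $C_i$ is the set of colors of the arcs of $\delta(R^*)$ on $P_i$. No arc of $\delta(R^*)$ is turned black, so $R^*$ is a cut of $D'$. The child therefore passes Step 1 and obtains a minimum cut $R'$. If $|\delta(R')|>\lambda$, it does not fail in Step 3.

Suppose instead that $|\delta(R')|\le\lambda$. Each $P_i$ contains an arc $e_i\in\delta(R')$. The paths share no colored arc, so the $e_i$ are distinct and make up all of $\delta(R')$. Since $e_i$ was not turned black, its color lies in $C_i$. Hence $P_i$ contains an arc $e_i^*\in\delta(R^*)$ of the same color, and the $e_i^*$ are distinct as well. Thus $\delta(R')$ has no more arcs of either color than $\delta(R^*)$, and the child outputs $R'$ in Step 2. In both cases the child is good. ∎

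*Proof of Theorem 3.1.* Build $D_G$ and apply Lemma 3.4. By Lemma 3.3 the answer is correct, and a feasible cut $R$ yields the separator $R_2\setminus R_1$. ∎

The same network handles Secluded $s$-$t$-Separator, which asks for a separator $S$ with $|N[S]|\le k$. By the proof of Lemma 3.3, the least value of $|N[S]|$ is the minimum size of a cut of $D_G$. Proposition 2.1 therefore recovers [1, Theorem 3.1].

**Corollary 3.5.** *For $k\ge1$, Secluded $s$-$t$-Separator can be solved in $O(k(n+m))$ time.*

## 4. Feedback Vertex Set

We now turn to kernelization.

**Problem** (Secluded Feedback Vertex Set).
*Input:* A graph $G$ and an integer $k\ge0$.
*Question:* Does $G$ have a feedback vertex set $S$ with $|N[S]|\le k$?

**Theorem 4.1.** *Secluded Feedback Vertex Set has a kernel with $O(k^2)$ vertices and edges.*

We work on the 2-core and record the rest of the graph in weights. For a graph $K$ with weights $w\colon V(K)\to\mathbb N_0$, the *cost* of $S\subseteq V(K)$ is $|N_K[S]|+\sum_{v\in S}w(v)$. Let $\operatorname{opt}(K,w)$ be the least cost of a feedback vertex set of $K$.

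**Observation 4.2.** *Let $K$ be the 2-core of $G$, and let $w(v)$ be the number of neighbors of $v$ outside $K$. Then $(G,k)$ is a yes-instance if and only if $\operatorname{opt}(K,w)\le k$.*

*Proof.* All cycles lie in $K$, so it suffices to consider sets $S\subseteq V(K)$. A vertex outside $K$ has at most one neighbor in $K$, since otherwise it could be added to $K$. Hence $|N_G[S]|$ equals the cost of $S$. ∎

**Reduction Rule 4.3.** If $a,b,c,d$ is a path of four degree-two vertices in $K$ with $w(b)\ge w(c)$, then delete $b$ and add the edge $\{a,c\}$.

*Proof of correctness.* The resulting graph $K'$ is simple, and all remaining vertices keep their degrees. We show that $\operatorname{opt}(K',w)=\operatorname{opt}(K,w)$.

Let $P=\{a,b,c,d\}$. Call a set $S$ *tidy* if $S\cap P=\emptyset$ or $|S\cap N_K[P]|=1$. In either graph, a cycle that meets $P$ contains all vertices of $N_K[P]$ present in that graph. So inclusion-minimal feedback vertex sets are tidy. Since costs are monotone, both optima are attained by tidy sets.

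If a tidy set $S$ contains $b$, then $N_K[S\setminus\{b\}]$ is disjoint from $P$. Both $N_K[b]$ and $N_K[c]$ are three-element subsets of $P$, so exchanging $b$ for $c$ does not increase the cost. We may therefore restrict attention to tidy sets avoiding $b$.

Such a set $S$ is a feedback vertex set of $K$ if and only if it is one of $K'$. Its closed neighborhood is the same in both graphs unless $S\cap P$ is $\{a\}$ or $\{c\}$. In those cases, the neighbor $b$ is replaced by $c$ or $a$, respectively, which by tidiness is not in $N_K[S]$. So the cost is unchanged. ∎

*Remark.* The path rule in [1, Section 6.1] leaves only two inner vertices, both of the minimum weight. As stated, this can change the answer. Join adjacent vertices $x,y$ by two further paths with three inner vertices each, and attach five leaves to every vertex except the two midpoints. For $k=5$ this is a no-instance: both midpoints are forced, and their closed neighborhood has six vertices. After that rule shortens both paths, the two new neighbors of $x$ form a solution. Reduction Rule 4.3 avoids this by retaining the ends of the path.

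**Lemma 4.4.** *Suppose that every vertex of $K$ has degree at least two, Reduction Rule 4.3 does not apply, and $\operatorname{opt}(K,w)\le k$. Then $|V(K)|\le 8k$.*

*Proof.* Let $S$ be a feedback vertex set of cost at most $k$, and put $X=N_K(S)$. Each vertex of the forest $K-S$ outside $X$ has the same degree there as in $K$. Let $Y$ be the set of those with degree at least three, and $Z$ the set of those with degree two. All leaves of the forest lie in $X$, so $|Y|\le|X|$.

Each component of $K[Z]$ is a path, and it has at most three vertices because the rule does not apply. Replacing each such path by an edge between its two neighbors turns $K-S$ into a forest on $X\cup Y$. So there are at most $|X|+|Y|\le2|X|$ paths, and $|Z|\le6|X|$. Altogether,
$$|V(K)|=|S|+|X|+|Y|+|Z|\le|S|+8|X|\le8k. \qquad ∎$$

*Proof of Theorem 4.1.* Compute $(K,w)$ as in Observation 4.2 and apply Reduction Rule 4.3 exhaustively. If more than $8k$ vertices remain, output a triangle with parameter $0$. This is correct by Lemma 4.4.

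Otherwise, replace each $w(v)$ by $\min\{w(v),k\}$. This preserves the answer, since any set containing a vertex of weight at least $k$ costs more than $k$. Attach $w(v)$ new leaves to each vertex $v$, and output the resulting graph with parameter $k$. Its 2-core is $K$, so it is equivalent to the input by Observation 4.2. It has at most $8k(k+1)$ vertices and at most $\binom{8k}{2}+8k^2$ edges. ∎

## 5. Summary and Future Work

Small Secluded $s$-$t$-Separator is a cut problem with two budgets, and augmenting paths suffice to solve it in linear time for fixed $k+\ell$. Any faster algorithm for such cuts transfers through Lemma 3.3. We leave open whether the dependence on the parameter can be lowered to $2^{O(k+\ell)}$. For Secluded Feedback Vertex Set, the reduced 2-core has only linearly many vertices, so it is natural to ask for a kernel with $o(k^2)$ vertices.
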